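\documentclass{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb R}
\newcommand{\cz}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\Ci}{\mathscr C^\infty}
\newcommand{\Cc}{\mathscr C^\infty_c}
\newcommand{\Ai}{\calA^\infty_\calD}
\newcommand{\Hi}{\calH^\infty_\calD}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dom}{\operatorname{dom}}
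\newcommand{\spk}[1]{\langle#1\rangle}

\begin{document}

\title[Regular spectral triples and reflection symmetry]{Regular spectral triples on manifolds with boundary and reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest algebra of functions that forms a regular spectral triple with a self-adjoint extension of a Dirac type operator on a compact manifold with boundary. For Atiyah-Patodi-Singer conditions we compute this algebra, without any product assumption: its elements are locally constant to infinite order at the boundary. The same holds for every elliptic pseudodifferential condition if the second fundamental form is non-degenerate on a dense set. Among all such conditions, Connes' finiteness axiom singles out those coming from a reflection of the smooth double. Finally, a manifold admits a Dirac type operator with some self-adjoint extension, elliptic or not, that is regular over a dense algebra of continuous functions if, and only if, the doubled metric is smooth.
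\end{abstract}

\section{Introduction}

Regularity and finiteness are two of the hypotheses under which Connes \cite{Co} recovers a closed manifold from a commutative spectral triple $(\calA,\calH,\calD)$. On a manifold $\Omega$ with boundary, $\calD$ involves a boundary condition, and regularity requires the elements of $\calA$ to preserve the space $\Hi=\bigcap_k\dom\calD^k$. Iochum and Levy \cite{IL} showed, for local conditions, that the algebra $\Ai$ of all smooth functions with this property gives a regular triple; see also \cite{ILV}. Battisti and Seiler \cite{BS} extended the construction to non-local conditions. For Dirac operators with product structure and the conditions of Atiyah, Patodi and Singer \cite{APS}, they proved that the uniform \emph{closure} of $\Ai$ consists of the continuous functions that are locally constant on the boundary \cite[Theorem 4.9]{BS}. They left $\Ai$ itself undetermined, showed on the disk that finiteness fails, and asked for a notion of spectral triple that retains the boundary. The later works \cite{FGMR,EL} develop relative spectral triples and $K$-homology, where only the first commutator with $\calD$ matters.

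In Section \ref{sec:aps} we consider any Dirac type operator, any metric and any elliptic, self-adjoint condition given by a pseudodifferential projection $P$. Theorem \ref{thm:algebra} computes $\Ai$ whenever $P$ is nowhere local, whenever the second fundamental form is non-degenerate on a dense set, and for all $P$ in the case of compatible Dirac operators on surfaces. In particular, if $P$ has the Atiyah-Patodi-Singer symbol, or if the metric is generic, then
$$\Ai=\{a\in\Ci(\Omega)\mid da\text{ vanishes to infinite order at }\partial\Omega,\ [a|_{\partial\Omega},P]=0\}.$$
The closure theorem of \cite{BS} follows at once.

We then ask whether another boundary condition can do better. By Theorem \ref{thm:finite}, finiteness holds exactly when $\calD$ is the restriction of an operator on the double of $\Omega$ to the sections invariant under a reflection. In Section \ref{sec:general} we drop all assumptions on the extension. Theorem \ref{thm:dense} shows that a regular triple over a dense subalgebra of $\mathscr C(\Omega)$ exists, for some Dirac type operator and some self-adjoint extension, precisely when the metric of the double is smooth. Hence no bounded smooth domain in $\rz^n$, $n\ge2$, carries one. In this setting, a notion of spectral triple that retains a curved boundary must therefore give up regularity or self-adjointness.

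Our tool is a calculus of Taylor series at the boundary, developed in Section \ref{sec:taylor}. Its main point is that a single function in $\Ai$ vanishing to finite, positive order along a piece of the boundary forces a reflection symmetry there. Doubling is of course classical, cf.\ \cite{BW,FGMR}, and even functions appear in a one-dimensional example of \cite{IL}. The relation between the second fundamental form and the normal derivative of $|da|^2$ is familiar from the Neumann problem, cf.\ \cite{Wa}. The Appendix, based on identities from \cite{Co}, shows that regular functions are automatically smooth up to the boundary.

One case is not settled completely. Where the condition is local but not reflecting, and the second fundamental form is degenerate, we obtain in general only necessary conditions on the boundary values of elements of $\Ai$. Section \ref{sec:examples} shows that intermediate algebras do occur there. We do not prove an axiomatic reconstruction theorem.

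\textbf{Convention:} $\Omega$ is a smooth, compact Riemannian manifold of dimension $n\ge2$ with non-empty boundary $Y$, and $E$ is a hermitian bundle over $\Omega$. Vectors and covectors are identified. With $t$ the distance to $Y$, the metric on a collar is $dt^2+h_t$, and $\II=\frac12\partial_th_t|_{t=0}$. Restriction to $Y$ is denoted by $\gamma$. Taylor series at $Y$ are written $a\sim\sum_kt^ka_k$. We call $a$ \emph{even} if $a_k=0$ for all odd $k$, and \emph{flat} if all $a_k$ vanish. The doubled metric is smooth if, and only if, $h_t$ is even.

\section{Dirac type operators and their extensions}

\subsection{A normal form near the boundary}

Throughout, $D$ is of \emph{Dirac type}: it is a formally self-adjoint, first order differential operator on $E$, and $D^2$ has principal symbol $|\xi|^2$. Then $c(da)=[D,a]$ defines a skew-adjoint Clifford multiplication with $c(\xi)^2=-|\xi|^2$. We call $D$ \emph{compatible} if $D=\sum_jc(e_j)\nabla_{e_j}$ for a hermitian connection with respect to which $c$ is parallel. Put $\Gamma=c(dt)$.

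\begin{lemma}\label{lem:normal}
Over the collar, $E$ can be identified with the pull-back of $E|_Y$ in such a way that $\Gamma$ is independent of $t$ and
$$D=\Gamma\partial_t+C(t),\qquad \Gamma C(t)=-C(t)\Gamma,$$
with differential operators $C(t)$ on $Y$ having principal symbol $ic(\xi')$.
\end{lemma}
\begin{proof}
The operator $\nabla_t=-\frac12(\Gamma D+D\Gamma)$ commutes with $\Gamma$ and satisfies $[\nabla_t,a]=\partial_ta$. Identify the fibres by its parallel transport, so that $\nabla_t=\partial_t$. Then $C=D-\Gamma\partial_t=\frac12(D+\Gamma D\Gamma)$ commutes with $t$, anticommutes with $\Gamma$ and has the stated symbol.
\end{proof}

We write $C(t)\sim\sum_jt^jC_j$. Since $C(t)^2$ has principal symbol $|\xi'|^2_{h_t}$,
\begin{equation}\label{eq:II}
\sigma(C_0C_1+C_1C_0)(\xi')=-2\,\II(\xi',\xi').
\end{equation}
Since $\partial_t=-\Gamma(D-C)$, a differential operator of order $k$ on the collar can be written as
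\begin{equation}\label{eq:div}
Q=\sum_{j=0}^kQ_jD^j,\qquad Q_j\text{ tangential of order at most }k-j.
\end{equation}
As $D^2$ has scalar principal symbol, $\ad_{D^2}=[D^2,\cdot\,]$ raises orders by at most one. On scalar principal symbols it acts as $-2i$ times the derivative along the geodesic flow. Thus, for a function $a$,
\begin{equation}\label{eq:ad}
\sigma_k\big(\ad_{D^2}^k(a)\big)(\xi)=(-2i)^k\,\nabla^ka(\xi,\ldots,\xi).
\end{equation}

\subsection{Boundary values and algebras}

Let $\calD$ be any self-adjoint extension of $D|_{\Cc(\operatorname{int}\Omega,E)}$ in $\calH=L^2(\Omega,E)$. It acts as $D$ in the sense of distributions, its domain contains $H^1_0(\Omega,E)$, and $\Hi$ is a core. We call $\calD$ \emph{hypoelliptic} if $\Hi\subset\Ci(\Omega,E)$.

Let $\delta$ be the derivation $T\mapsto\overline{[|\calD|,T]}$. Its domain consists of the bounded operators that preserve $\dom\calD$ and have bounded commutator with $|\calD|$. A spectral triple is \emph{regular} if $a$ and $[\calD,a]$ lie in $\dom\delta^k$ for all $k$ and all $a$ in the algebra. Put
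\begin{align*}
\calB_\calD&=\{a\in L^\infty(\Omega)\mid a\in\dom\delta^k\text{ for all }k\},\\
\Ai&=\{a\in\Ci(\Omega)\mid a\text{ and }\bar a\text{ preserve }\Hi\}.
\end{align*}
Every algebra of functions forming a regular triple with $\calD$ lies in $\calB_\calD$, and $\calB_\calD\subset\Ai$ by Proposition \ref{prop:app}. Elements of $\Ai$ preserve $\dom\calD$, since $\Hi$ is a core; so $\Ai$ is the algebra of \cite{IL,BS}. Finally, let
$$\Lambda=\gamma\big(\Ci(\Omega,E)\cap\dom\calD\big).$$

\begin{lemma}\label{lem:Lambda}
The space $\Lambda$ is closed in $\Ci(Y,E)$, and $\Gamma\Lambda\perp\Lambda$ in $L^2(Y,E)$. A smooth section $u$ lies in $\Hi$ if, and only if, $\gamma D^ku\in\Lambda$ for all $k\ge0$. If $\calD$ is hypoelliptic, every smooth $\phi$ with $\phi\perp\Gamma\Lambda$ lies in $\Lambda$.
\end{lemma}
\begin{proof}
Since $H^1_0\subset\dom\calD$, a smooth $u$ lies in $\dom\calD$ exactly when $\gamma u\in\Lambda$. This gives the description of $\Hi$ and, $\calD$ being closed, the closedness of $\Lambda$. Green's formula $(Du,v)-(u,Dv)=-(\Gamma\gamma u,\gamma v)_Y$ gives $\Gamma\Lambda\perp\Lambda$. In the last statement, applying it with $u$ in the core $\Hi$ shows that a smooth extension of $\phi$ lies in $\dom\calD^*=\dom\calD$.
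\end{proof}

\section{Taylor series at the boundary}\label{sec:taylor}

In this section $\calD$ is an arbitrary self-adjoint extension and $O\subset Y$ is open.

\subsection{Multipliers}

Put $\Lambda_k(O)=\Gamma^k\big(\Lambda\cap\Cc(O,E)\big)$; this depends only on the parity of $k$. Differential operators act on the space $\calJ(O)=\Cc(O,E)[[t]]$ of formal series. Define
\begin{align*}
\calS(O)&=\{u\in\calJ(O)\mid\gamma D^ku\in\Lambda\text{ for all }k\},\\
\calM(O)&=\{a\in\Ci(O,\rz)[[t]]\mid a\,\calS(O)\subset\calS(O)\}.
\end{align*}
We omit $O$ when it is understood. By Borel's lemma and Lemma \ref{lem:Lambda}, the Taylor series of every real $a\in\Ai$ lies in $\calM(O)$. Both $\calS$ and $\calM$ are closed in the $t$-adic topology. If $u=t^k\phi+O(t^{k+1})$, we call $\phi$ a \emph{leading coefficient of order $k$}; we allow $\phi=0$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item The leading coefficients of order $k$ of elements of $\calS$ form the space $\Lambda_k$.
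\item If $\calS\subset\calS'\subset\calJ$, with $\calS'$ a vector space whose leading coefficients of order $k$ lie in $\Lambda_k$ for every $k$, then $\calS'=\calS$.
\item If the operator \eqref{eq:div} preserves $\calS$, every $Q_j|_{t=0}$ preserves $\Lambda_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u=t^k\phi+O(t^{k+1})$ we have $\gamma D^ju=0$ for $j<k$ and $\gamma D^ku=k!\,\Gamma^k\phi$. Hence the sequence $(\gamma D^ju)_{j\ge0}$ determines $u\in\calJ$ and can be prescribed arbitrarily. This proves (1). Prescribing a sequence with only one non-zero entry proves (3). In (2), successive subtraction of elements of $\calS$ gives $\calS'\subset\calS+t^k\calJ$ for every $k$, and $\calS$ is closed.
\end{proof}

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item Let $b\in\Ci(O,\rz)$ satisfy $b\Lambda_0\subset\Lambda_m$. Then $\theta(b^2)$ preserves $\Lambda_0$ whenever $\theta$ is smooth on an open interval containing the values of $b^2$. If $b$ has no zeros, then $b\Lambda_k=\Lambda_{k+m}$ for all $k$.
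\item If $a,a'\in\calM$, then $c(da)$ preserves $\calS$ and $\spk{da,da'}\in\calM$.
\item If $a=t^mb+O(t^{m+1})\in\calM$, then $b\Lambda_0\subset\Lambda_m$. If moreover $b$ has no zeros and $f\in\Ci(O,\rz)[[t]]$ satisfies $af\in\calM$, then $f\in\calM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Polynomials in $b^2$ preserve $\Lambda_0$. Approximate $\theta$ by polynomials, with all derivatives on compact intervals, and use that $\Lambda$ is closed. For the second claim write $b^{-1}=b\cdot b^{-2}$.

(2) Use $c(da)=[D,a]$ and $c(da)c(da')+c(da')c(da)=-2\spk{da,da'}$.

(3) The first claim follows from Lemma \ref{lem:S}(1). If $b$ has no zeros, then (1) shows that Lemma \ref{lem:S}(2) applies to $\calS'=\{u\mid au\in\calS\}$. Thus $afu\in\calS$ implies $fu\in\calS$.
\end{proof}

\subsection{Reflection symmetry}

\begin{proposition}\label{prop:reflect}
Suppose that $\calM(O)$ contains a series $a=t^mb+O(t^{m+1})$, where $m\ge1$ and $b$ has no zeros in $O$. Then
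\begin{equation}\label{eq:reflect}
C_j\Lambda_k(O)\subset\Lambda_{j+k}(O)\qquad\text{for all }j,k\ge0.
\end{equation}
\end{proposition}
\begin{proof}
We first show that $t^2\in\calM$. Squaring $a$, we may assume that $m$ is even. By Lemma \ref{lem:M},
$$|da|^2/a=m^2b\,t^{m-2}+O(t^{m-1})\in\calM.$$
Repeating this step, we may assume $m=2$. Dividing $4a$ by $|da|^2/a$, we may then assume $a=t^2+O(t^3)$. If $a=t^2+t^ke+O(t^{k+1})$ with $k\ge3$, then $|da|^2=4t^2+4kt^ke+O(t^{k+1})$, and therefore
$$a-\frac{|da|^2-4a}{4(k-1)}=t^2+O(t^{k+1})\in\calM.$$
As $\calM$ is closed, $t^2\in\calM$.

Consequently $\calS$ is preserved by $t\Gamma=\frac12[D,t^2]$ and by
$$D\,t\Gamma+t\Gamma D=-1-2t\partial_t.$$
Applying polynomials in $t\partial_t$ and using closedness, we see that $\calS$ contains each monomial $t^ku_k$ of each of its elements. By Lemma \ref{lem:S}(1), $\calS=\prod_kt^k\Lambda_k$. Applying $D$ to $t^k\phi$ with $\phi\in\Lambda_k$ gives \eqref{eq:reflect}.
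\end{proof}

\subsection{Evenness of functions and of the metric}

We say that $\calD$ is \emph{local over $O$} if $\Lambda_0(O)=\Cc(O,F)$ for a subbundle $F\subset E|_O$ with $\Gamma F=F^\perp$.

\begin{proposition}\label{prop:even}
Assume that $\calD$ is local over $O$, or that $O=Y$ and $\Lambda$ is the kernel in $\Ci(Y,E)$ of a classical pseudodifferential projection $P$ of order zero with $\Gamma P=(1-P)\Gamma$. Then every $a\in\calM(O)$ is even and satisfies $\II(\nabla a_0,\cdot)=0$.
\end{proposition}
\begin{proof}
For $\xi'\in T^*O\setminus0$, let $V$ be the fibre of $F$, respectively the kernel of $\sigma(P)(\xi')$. Then $V\neq0$ and $\Gamma V\cap V=0$. The operator $Q=\ad_{D^2}^k(a)$ preserves $\calS$. By Lemma \ref{lem:S}(3), the symbols $q_j(\xi')=\sigma_{k-j}(Q_j|_{t=0})(\xi')$ preserve $V$.

At $t=0$ and $\xi=\xi'+\tau\,dt$, the principal symbol $q$ of $Q$ is scalar, and
$$q=\sum_jq_j(\xi')\sigma^j,\qquad\sigma=i\tau\Gamma+ic(\xi').$$
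Such a representation is unique, since $\Gamma$ is invertible. Write $q=q'(\xi',\tau^2)+\tau q''(\xi',\tau^2)$ and substitute
$$\tau^2=\sigma^2-|\xi'|^2,\qquad\tau=i\Gamma\sigma+\Gamma c(\xi').$$
Comparing the odd powers of $\sigma$ gives the polynomial identity
$$\sum_{j\text{ odd}}q_j(\xi')\lambda^j=i\lambda\,q''(\xi',\lambda^2-|\xi'|^2)\,\Gamma.$$
The left-hand side preserves $V$, so $q''=0$. By \eqref{eq:ad} and continuity in $\xi'$,
$$\nabla^ka(\xi,\ldots,\xi)\big|_{t=0}\quad\text{is even in }\tau\text{ for all }\xi'.$$
For $\xi'=0$ this says that $\partial_t^ka|_{t=0}=0$ for odd $k$. For $k=2$ it says that $0=\nabla^2a(\xi',\partial_t)=-\II(\nabla a_0,\xi')$.
\end{proof}

The statement just proved means that $a$ is smooth along billiard trajectories at transversal reflections.

\begin{proposition}\label{prop:coord}
Let $\calD$ be local over $O$. Suppose that $a^1,\ldots,a^{n-1}\in\Ai$ are real and that their restrictions to $O$ have pointwise independent differentials. Then $h_t$ is even along $O$. If $D$ is compatible, \eqref{eq:reflect} holds as well.
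\end{proposition}
\begin{proof}
By Lemma \ref{lem:M}(2) and Proposition \ref{prop:even}, the $a^i$ and the functions
$$G_{ij}=\spk{da^i,da^j}=\partial_ta^i\,\partial_ta^j+h_t^{\alpha\beta}\,\partial_\alpha a^i\,\partial_\beta a^j$$
are even along $O$. The matrix $(\partial_\alpha a^i)$ is even and invertible, so $h_t$ is even.

Let $D$ be compatible. Put $X_i=\nabla a^i$, and let $N$ be the unit vector field near $O$ that is orthogonal to all $X_i$ and equals $\partial_t$ on $O$. The entries $G^{ij}$ of the inverse of $(G_{ij})$ lie in $\calM$ by Lemma \ref{lem:M}(3). We have
$$D=c(N)\nabla_N+\sum G^{ij}c(X_i)\nabla_{X_j},\qquad[D^2,a^j]=-2\nabla_{X_j}-\operatorname{div}X_j.$$
Hence $\calS$ is preserved by
$$D'=D+\tfrac12\sum G^{ij}c(X_i)[D^2,a^j]=c(N)\nabla_N+c(W),$$
where $W=-\frac12\sum G^{ij}(\operatorname{div}X_j)X_i$.

Let $\eps$ be $1$ on $F$ and $-1$ on $F^\perp$. Over $O$, the skew-adjoint maps $c(X_i)$ preserve $F$ and so commute with $\eps$, whereas $\Gamma$ anticommutes with $\eps$. Thus $\eps c(v)\eps=c(\rho v)$ for $v\in T_y\Omega$, where $\rho$ is the reflection in $T_yY$.

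Extend the metric and the $a^i$ smoothly across $O$, invariantly under $r(t,y)=(-t,y)$. Then $r_*N=-N$ and $r_*W=W$. The integral curve $\kappa_y(s)$ of $N$ through $y\in O$ satisfies $r\kappa_y(s)=\kappa_y(-s)$. Parallel transport along it turns $N$ and $W$ into curves in $T_y\Omega$ with
$$N_y(-s)=-\rho N_y(s),\qquad W_y(-s)=\rho W_y(s).$$
For $s\ge0$ use $(s,y)$ as coordinates and trivialize $E$ by $\nabla$-parallel transport along the $\kappa_y$. This does not change leading coefficients, because $s=t+O(t^2)$. Since $c$ is parallel,
$$D'=c(N_y(s))\partial_s+c(W_y(s)).$$
Therefore the involution $(R'u)(s,y)=\eps(y)u(-s,y)$ of $\calJ$ commutes with $D'$. For $u\in\calS$ we obtain $\gamma D'^k(R'u-u)=(\eps-1)\gamma D'^ku=0$ for all $k$, hence $R'u=u$. By Lemma \ref{lem:S}(2), $\calS$ is the whole space of $R'$-invariant series. Thus $s^2\in\calM$, and Proposition \ref{prop:reflect} applies.
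\end{proof}

The next lemma supplies such coordinates.

\begin{lemma}\label{lem:rank}
Let $\mathcal C\subset\Ci(Y,\rz)$, and let $O_1$ be the open set where the differentials of the elements of $\mathcal C$ span $T^*Y$. If $O_1$ is not dense, there is an embedded arc in $Y$ on which all elements of $\mathcal C$ are constant.
\end{lemma}
\begin{proof}
On $Y\setminus\overline{O_1}$ the dimension of the span attains a maximum $l<n-1$. Choose a point where it does so, and $l$ elements with independent differentials there. Near that point these differentials span all the others, so any short arc in a common level set will do.
\end{proof}

\section{Spectral triples for pseudodifferential boundary conditions}\label{sec:aps}

Let $P\in L^0_{\mathrm{cl}}(Y;E,E)$ be an orthogonal projection such that the realization $\calD$ of $D$ on $\{u\in H^1(\Omega,E)\mid P\gamma u=0\}$ is elliptic and self-adjoint. Orthogonality is no restriction, cf.\ \cite[Lemma 12.8]{BW}. This class contains the conditions of \cite{IL} and of \cite[Section 4.1]{BS}.

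By elliptic regularity, $\dom\calD^k$ is a closed subspace of $H^k(\Omega,E)$; see \cite[Section 3]{BS} or \cite{BB}. Lemma \ref{lem:Lambda} shows that
$$\eps:=1-2P$$
anticommutes with $\Gamma$. Hence $\Lambda_k(Y)$ is the $(-1)^k$-eigenspace of $\eps$ in $\Ci(Y,E)$, and $\calD$ is local over $O$ exactly when $P$ acts on $\Cc(O,E)$ as a bundle endomorphism.

By \cite[Lemma 2.6]{IL}, a bounded operator $T$ preserving $\Hi$ lies in every $\dom\delta^k$ if $\|\ad^k_{\calD^2}(T)u\|\le K_k\|u\|_{H^k}$ for all $k$ and all $u\in\Hi$. As in \cite[Theorem 4.2]{BS}, this applies to $a$ and $c(da)$ for $a\in\Ai$. Together with Proposition \ref{prop:app}, it shows that $(\Ai,\calH,\calD)$ is regular and that $\Ai=\calB_\calD$. Thus $\Ai$ is the largest regular algebra even within $L^\infty(\Omega)$.

\subsection{The regular algebra}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item A pseudodifferential operator on $Y$ that vanishes on $\Cc(O,E)$, for a dense open set $O$, is zero.
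\item If $f\in\Ci(Y,\rz)$ commutes with $P$, then $\calD$ is local over $\{df\ne0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The adjoint maps smooth sections to smooth sections that vanish on $O$.

(2) Put $O=\{df\neq0\}$. The Schwartz kernel $K$ of $P$ is smooth off the diagonal and satisfies $(f(y)-f(y'))K(y,y')=0$. The set where $f(y)\ne f(y')$ is dense in $Y\times O$, so $K$ vanishes on $Y\times O$ off the diagonal. By Peetre's theorem, $P$ acts on $\Cc(O,E)$ as a differential operator. Being bounded in $L^2$, it has order zero.
\end{proof}

\begin{definition}
An open set $O\subset Y$ is called reflecting if $\eps$ preserves $\Cc(O,E)$ and, on this space,
\begin{equation}\label{eq:mirror}
\eps C_j=(-1)^jC_j\eps\qquad\text{for all }j\ge0.
\end{equation}
Let $M$ be the union of all reflecting sets. Let $\calE$ be the algebra of all even $a\in\Ci(\Omega)$ such that every $a_k$ commutes with $P$ and $da$ is flat along $Y\setminus\overline M$.
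\end{definition}

A partition of unity shows that $M$ is reflecting. By Lemma \ref{lem:local}(1), $M=Y$ as soon as $M$ is dense. If $\eps$ preserves $\Cc(O,E)$, then \eqref{eq:mirror} is equivalent to \eqref{eq:reflect}. It says that $D$ commutes with the involution $(Ru)(t)=\eps u(-t)$ of $\calJ(O)$. Since $\gamma D^k(Ru-u)=(\eps-1)\gamma D^ku$ in that case,
\begin{equation}\label{eq:SM}
\calS(M)=\{u\in\calJ(M)\mid Ru=u\}.
\end{equation}
Taking principal symbols in \eqref{eq:mirror} and using \eqref{eq:II}, we find
\begin{equation}\label{eq:onM}
[\sigma(\eps)(\xi'),c(\xi')]=0\quad\text{and}\quad\II=0\qquad\text{over }M.
\end{equation}

\begin{theorem}\label{thm:algebra}
\begin{enumerate}
\item Every $a\in\Ai$ is even, and $a_0$ commutes with $P$. If $a$ is real and $v=\nabla a_0(y)\neq0$, then $\calD$ is local near $y$, $\II(v,\cdot)=0$, and $c(v)$ commutes with $P(y)$.
\item $\calE=\{a\in\Ai\mid da_0=0\text{ on }Y\setminus\overline M\}$.
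\item $\Ai=\calE$ in each of the following cases:
\begin{itemize}
\item[(a)] $\calD$ is not local over any non-empty open set;
\item[(b)] $\II$ is non-degenerate on a dense subset of $Y\setminus\overline M$;
\item[(c)] $n=2$ and $D$ is compatible.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to consider real functions.

(1) By Lemmas \ref{lem:M}(2) and \ref{lem:S}(1), both $a_0$ and $c(da)|_Y$ preserve $\Lambda$. Being symmetric, respectively skew-symmetric, they commute with $P$. Now use Proposition \ref{prop:even} and Lemma \ref{lem:local}(2).

(2) Let $a\in\calE$. Write $[D^k,a]$ in the form \eqref{eq:div} and put $T_j=Q_j|_{t=0}$. We claim that $PT_j(1-P)=0$.

By \eqref{eq:SM}, $a$ preserves $\calS(M)$. By Lemma \ref{lem:S}(3), $PT_j(1-P)$ therefore vanishes on $\Cc(M,E)$. Next let $\phi\in\Cc(Y\setminus\overline M,E)$. As $\eps$ is symmetric and preserves $\Cc(M,E)$, the section $(1-P)\phi$ vanishes on $M$. The coefficients of $T_j$ depend linearly on $da$ and its derivatives, so they vanish on $Y\setminus\overline M$. Thus $T_j(1-P)\phi$ vanishes on the dense set $M\cup(Y\setminus\overline M)$, and hence everywhere. Lemma \ref{lem:local}(1) proves the claim. For $u\in\Hi$ it follows that
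$$P\gamma D^k(au)=a_0P\gamma D^ku+\sum_jPT_j\gamma D^ju=0.$$
So $\calE\subset\Ai$.

Conversely, let $a\in\Ai$ with $da_0=0$ on $Y\setminus\overline M$. We show by induction on $m\ge1$ that $a_m$ commutes with $P$ and vanishes outside $M$. Odd coefficients vanish, so let $m$ be even. By (1) and the induction hypothesis, $\sum_{j<m}t^ja_j$ is the Taylor series of an element of $\calE$. Subtracting it, we get $t^ma_m+O(t^{m+1})\in\calM(Y)$. By Lemma \ref{lem:M}(3), $a_m$ commutes with $\eps$. So does $\theta(a_m^2)$ for every $\theta\in\Cc(0,\infty)$, and hence $\eps$ preserves $\Cc(O,E)$ for $O=\{a_m\ne0\}$. By Proposition \ref{prop:reflect}, $O$ is reflecting.

(3) Cases (a) and (b) follow from (1) and (2). In case (c), $\calD$ is local over $\{da_0\ne0\}$, and this set is reflecting by Proposition \ref{prop:coord}.
\end{proof}

We say that $P$ has the \emph{Atiyah-Patodi-Singer symbol} if it has the same principal symbol as the non-negative spectral projection of $-\Gamma C_0$, that is, if $\sigma(\eps)(\xi')=i\Gamma c(\xi')/|\xi'|$.

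\begin{corollary}\label{cor:aps}
Assume that $P$ has the Atiyah-Patodi-Singer symbol, or that $\II$ is non-degenerate on a dense subset of $Y$. Then
$$\Ai=\{a\in\Ci(\Omega)\mid da\text{ is flat and }a|_Y\text{ commutes with }P\}.$$
Its closure consists of those $a\in\mathscr C(\Omega)$ for which $a|_Y$ is locally constant and commutes with $P$.
\end{corollary}
\begin{proof}
The symbol $i\Gamma c(\xi')/|\xi'|$ is odd in $\xi'$ and anticommutes with $c(\xi')$. So in the first case $\calD$ is nowhere local, and in both cases $M=\emptyset$ by \eqref{eq:onM}. Apply Theorem \ref{thm:algebra}(3). The closure is as stated, since continuous functions vanishing on $Y$ are uniform limits of elements of $\Cc(\operatorname{int}\Omega)$.
\end{proof}

\begin{remark}\upshape
The commutation condition is void if $P$ does not couple different components of $Y$. The finite rank modifications allowed in \cite[Section 4.1]{BS} may couple components, and \cite[Theorem 4.9]{BS} has to be read with this proviso.

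The hypothesis on $\II$ holds for a residual set of metrics: non-degeneracy at a given point is an open condition, and replacing $h_t$ by $e^{2\eta t}h_t$ near $Y$ adds $\eta h_0$ to $\II$. It also holds for every bounded domain in $\rz^n$ with real-analytic boundary, because each boundary component has a point where $\II$ is definite.
\end{remark}

\subsection{The finiteness axiom}

\begin{theorem}\label{thm:finite}
The following statements are equivalent:
\begin{enumerate}
\item $\Hi$ is a finitely generated $\Ai$-module.
\item $\Hi$ is a finitely generated projective $\Ai$-module.
\item $\Ai$ is the algebra of all even functions.
\item $P$ is a bundle endomorphism and \eqref{eq:mirror} holds on all of $Y$.
\end{enumerate}
If $D$ is compatible, they are also equivalent to the density of $\Ai$ in $\mathscr C(\Omega)$.
\end{theorem}
\begin{proof}
Let $O_1$ be the set of Lemma \ref{lem:rank} for the boundary values of the real elements of $\Ai$. By Lemma \ref{lem:local}(2), $\calD$ is local over $O_1$. If $O_1$ is dense, then Lemma \ref{lem:local}(1) shows that $P$ commutes with all of $\Ci(Y)$, so $P$ is a bundle endomorphism.

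(1)$\Rightarrow$(4). Suppose that all elements of $\Ai$ are constant on an arc in $Y$. Then the restrictions of $\Lambda=\gamma\Hi$ to this arc form a finite-dimensional space. This contradicts $\Lambda+\Gamma\Lambda=\Ci(Y,E)$. So $O_1$ is dense and $P$ is an endomorphism.

If $M\ne Y$, there is a point $y\in O_1\setminus\overline M$. Choose real $a^1,\ldots,a^{n-1}\in\Ai$ that restrict to coordinates of $Y$ near $y$. Given a real $a\in\Ai$, choose $\Phi\in\Cc(\rz^{n-1},\rz)$ such that $a'=a-\Phi(a^1,\ldots,a^{n-1})$ vanishes on a neighbourhood $O\subset Y\setminus\overline M$ of $y$. By Proposition \ref{prop:app}, $a'\in\Ai$. It is flat along $O$, since otherwise Proposition \ref{prop:reflect} would give a non-empty reflecting subset of $O$.

Thus every element of $\Ai$ is constant to infinite order at $y$ along the curve $\{a^i=a^i(y),\ 1\le i<n\}$, which is transversal to $Y$. By (1), the Taylor series at $y$ of the elements of $\Hi$ along this curve form a finite-dimensional space. But by Lemma \ref{lem:S}(1), every order of vanishing occurs among them. This contradiction shows that $M=Y$.

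(4)$\Rightarrow$(3) follows from Theorem \ref{thm:algebra}. Conversely, (3) gives $O_1=Y$ and $t^2\in\calM(Y)$, hence (4) by Proposition \ref{prop:reflect}.

(4)$\Rightarrow$(2). By \eqref{eq:SM}, $\Hi$ consists of the smooth sections $u$ for which $(1-P)u$ has an even and $Pu$ an odd Taylor series. Let $\theta(t)$ be smooth, positive for $t>0$, equal to $t$ near $0$ and equal to $1$ near the inner end of the collar. The endomorphism $1-P+\theta(t)P$, extended by the identity, maps the even sections of $E$ bijectively onto $\Hi$. Realize $E$ as the range of a smooth idempotent $l\times l$ matrix $e$, in a way that is independent of $t$ near $Y$. By (3), the module of even sections is $e(\Ai)^l$, which is finitely generated and projective.

Clearly (2) implies (1), and (3) implies density. If $\Ai$ is dense, then so is $O_1$, by Lemma \ref{lem:rank}. For compatible $D$, Proposition \ref{prop:coord} gives $O_1\subset M$, and (4) follows.
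\end{proof}

Statement (4) has a geometric meaning. Glue two copies of $E$ along $Y$ by means of $\eps$. Then \eqref{eq:mirror} says that the two copies of $D$ fit together to a smooth Dirac type operator on the double of $\Omega$, and $\calD$ is its restriction to the sections invariant under the reflection. By Whitney's theorem \cite{Wh}, even functions are smooth functions of $(t^2,y)$. So in this case $\Ai$ is isomorphic, as an algebra, to $\Ci(\Omega)$.

\subsection{Examples: Products with a closed manifold}\label{sec:examples}

Let $\Omega=K\times\Omega'$, with $K$ closed and of positive dimension. Consider $D=d+d^*$ on differential forms with the absolute condition $\iota_{\partial_t}u|_Y=0$. Then $D=D_K+D'$, where the two summands anticommute and $D_K$ is tangential and commutes with $P$. Each power of $D$ is a linear combination of the $D_K^iD'^j$, and each power of $D'$ is a linear combination of the $D_K^iD^j$. Hence $\Hi$ is described by the conditions $P\gamma D'^ku=0$, and $\Ci(K)\subset\Ai$.

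First let $\Omega'$ be the unit disk. Then $\ker\II=TK$ and $M=\emptyset$. By Theorem \ref{thm:algebra}(1), the boundary value of any $a\in\Ai$ is a function on $K$. Subtracting it and using Theorem \ref{thm:algebra}(2), we obtain
$$\Ai=\Ci(K)+\{\text{flat functions}\}.$$
Here the boundary $K\times S^1$ collapses onto $K$. So the equality $\Ai=\calE$ does not hold in general.

Next let $\Omega'=[0,1]$, with variable $x$, and add $Z=dx\wedge{}+\iota_{\partial_x}$ to $D'$. This endomorphism anticommutes with $D_K$, $\Gamma$ and $\eps$. As before, $\Ai$ contains $\Ci(K)$. It also contains the functions of $x$ that are constant near both end points, so it is dense. But $C_0=D_K+Z$ does not commute with $\eps$, and finiteness fails. Thus compatibility cannot be dropped from the last statement of Theorem \ref{thm:finite}.

\section{Spectral triples for general self-adjoint extensions}\label{sec:general}

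\subsection{Dense algebras}

\begin{theorem}\label{thm:dense}
The following statements are equivalent:
\begin{enumerate}
\item There are a Dirac type operator $D$ on some bundle $E$, a self-adjoint extension $\calD$ and a dense $*$-subalgebra $\calA\subset\mathscr C(\Omega)$ such that $(\calA,L^2(\Omega,E),\calD)$ is a regular spectral triple.
\item $h_t$ is even, i.e., the metric on the double of $\Omega$ is smooth.
\end{enumerate}
Any extension as in $(1)$ is local over a dense open set $O\subset Y$, and satisfies \eqref{eq:reflect} there if $D$ is compatible.
\end{theorem}
\begin{proof}
Assume (2), and take $D=d+d^*$ with the absolute condition. The reflection $r$ of the double is an isometry, so $r^*$ commutes with $D$, and over $Y$ it acts as $\eps$. Since $\gamma D^k(r^*u-u)=(\eps-1)\gamma D^ku$, the space $\Hi$ consists of the smooth forms with $r$-invariant Taylor series. So $\Ai$ contains all even functions, and (1) holds.

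Assume (1). Then $\calB_\calD\subset\Ai$ is dense in $\mathscr C(\Omega)$. By Lemma \ref{lem:rank}, the differentials of the boundary values of its real elements span $T^*Y$ on a dense open set $O_1$.

We first show that all $u\in\Hi$ are smooth up to $O_1$. Given $y\in O_1$, choose real $a^1,\ldots,a^{n-1}\in\calB_\calD$ with independent differentials at $y$. The operators $L_i=[D^2,a^i]$ preserve $\Hi$ and have the scalar principal parts $-2\nabla a^i$. The operator $D$ supplies the derivative in the direction orthogonal to the $\nabla a^i$, because Clifford multiplication by a unit vector is invertible. So, near $y$, every first order operator is a combination of $1,D,L_1,\ldots,L_{n-1}$ with smooth endomorphisms as left coefficients. By induction on the order, every differential operator is such a combination of words in $D$ and the $L_i$. These words map $u$ into $L^2$. Thus all derivatives of $u$ are square integrable near $y$, which proves the assertion.

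For $y\in O_1$ put $F_y=\{u(y)\mid u\in\Hi\}$. By density and Proposition \ref{prop:app}, there are functions $0\le\chi\in\calB_\calD$ with $\chi(y)=1$ and arbitrarily small support. For $u,v\in\Hi$, Green's formula applied to $\chi u$ and $v$ gives $\int_Y\chi\spk{\Gamma u,v}=0$. Shrinking the support yields $\Gamma F_y\perp F_y$.

The dimension of $F_y$ is lower semicontinuous, so it is locally constant on a dense open set $O\subset O_1$. Over $O$ we obtain smooth bundles $F\subset F':=(\Gamma F)^\perp$. Extend $\phi\in\Cc(O,F')$ to a smooth section $w$ supported in $O\cup\operatorname{int}\Omega$. Then $(Du,w)=(u,Dw)$ for all $u$ in the core $\Hi$, so $w\in\dom\calD$. Hence $\Cc(O,F')\subset\Lambda$. Now $\Gamma\Lambda\perp\Lambda$ gives $\Gamma F'\perp F'$, and counting dimensions gives $F'=F$ and $\Gamma F=F^\perp$. It also shows that every element of $\Lambda$ takes values in $F$ over $O$.

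Thus $\calD$ is local over $O$. Proposition \ref{prop:coord}, applied near each point of $O$, proves the claim on compatible operators and shows that $h_t$ is even along $O$. By continuity, $h_t$ is even along $Y$.
\end{proof}

In particular, (1) fails unless the boundary is totally geodesic. It therefore fails for every bounded smooth domain in $\rz^n$.

\subsection{Strictly convex boundaries}

The next result needs no pseudodifferential description of the boundary condition. For instance, it allows conditions that relate the values of a section at different boundary points through a diffeomorphism.

\begin{theorem}\label{thm:convex}
Let $\II$ be negative definite on all of $Y$, or positive definite on all of $Y$, and let $\calD$ be a hypoelliptic self-adjoint extension. Then $da$ is flat for every $a\in\Ai$. If $Y$ is connected, $\Ai=\cz+\{\text{flat functions}\}$.
\end{theorem}
\begin{proof}
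We begin with the following claim: \emph{if $b\in\Ci(Y,\rz)$ satisfies $b\Lambda\subset\Gamma^m\Lambda$ for some $m$, and \eqref{eq:reflect} holds for $O=\{b\ne0\}$, then $b=0$.}

Indeed, $T=C_0C_1+C_1C_0$ maps $\Lambda_0(O)$ into $\Gamma\Lambda$, so $(T\phi,\phi)_Y=0$ for $\phi\in\Lambda_0(O)$. By \eqref{eq:II} and G\aa rding's inequality, the $H^1$-norm and the $L^2$-norm are equivalent on $\Lambda_0(O)$. By Rellich's lemma this space is finite-dimensional. If $b\ne0$, choose $\theta\in\Cc(0,\infty)$ with $\theta(b^2)=1$ on a non-empty open set $U$. By Lemma \ref{lem:M}(1), $\theta(b^2)\Lambda\subset\Lambda_0(O)$. So the restrictions of $\Lambda$ to $U$ form a finite-dimensional space, and some non-zero $\phi\in\Cc(U,E)$ is orthogonal to both $\Lambda$ and $\Gamma\Lambda$. By Lemma \ref{lem:Lambda}, $\phi\in\Lambda$, a contradiction. This proves the claim.

Now let $a\in\Ai$ be real, and put $L=-\frac12[D^2,a]$. This operator preserves $\calS$ and has principal part $\nabla a$. For $u=t^k\phi+O(t^{k+1})$ we have $\gamma L^ku=k!\,a_1^k\phi$. Taking $k=1$ gives $a_1\Lambda\subset\Gamma\Lambda$. On $O=\{a_1\ne0\}$, Lemmas \ref{lem:M}(1) and \ref{lem:S}(2) then yield
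$$\calS(O)=\{u\in\calJ(O)\mid\gamma L^ku\in\Lambda\text{ for all }k\}.$$
Let $s=t/a_1+O(t^2)$ be the formal solution of $\spk{da,ds}=1$ over $O$. Then $[L,s]=1$, so $\gamma L^k(su)=k\,\gamma L^{k-1}u$ and $s\in\calM(O)$. Proposition \ref{prop:reflect} and the claim show that $a_1=0$.

The same conclusion applies to $|da|^2=-c(da)^2\in\Ai$. Its coefficient of $t$ is $-2\,\II(\nabla a_0,\nabla a_0)$, so $a_0$ is locally constant. Suppose that $a_m\neq0$ for some $m\ge2$, and take $m$ minimal. Then
$$|da|^2=m^2a_m^2\,t^{2m-2}+O(t^{2m-1})\in\calM(Y).$$
Lemma \ref{lem:M}(3), Proposition \ref{prop:reflect} and the claim give $a_m=0$, a contradiction. Thus $da$ is flat. Conversely, flat functions belong to $\Ai$ by Lemma \ref{lem:Lambda}.
\end{proof}

We do not know whether hypoellipticity can be omitted here. Without it, Theorem \ref{thm:dense} still shows that $\calB_\calD$ is not dense whenever it is the algebra of a regular spectral triple; its proof uses only that $\calB_\calD$ is dense, so in fact $\calB_\calD$ is never dense.

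\section{Appendix: Regular multiplication operators}

Let $\calD$ be any self-adjoint extension of a Dirac type operator. The operator identities below are standard, cf.\ \cite[Sections 2 and 13]{Co}.

\begin{proposition}\label{prop:app}
$\calB_\calD$ is a unital $*$-algebra contained in $\Ai$. If $a^1,\ldots,a^l\in\calB_\calD$ are real and $\Phi\in\Cc(\rz^l)$, then $\Phi(a^1,\ldots,a^l)\in\calB_\calD$.
\end{proposition}
\begin{proof}
The derivation $\delta$ is closed and satisfies $\delta(T^*)=-\delta(T)^*$, so $\calB_\calD$ is a $*$-algebra. For real $a\in\calB_\calD$,
$$\delta(e^{ia})=i\int_0^1e^{isa}\delta(a)e^{i(1-s)a}\,ds.$$
By induction, $\|\delta^k(e^{i\sum\eta_ja^j})\|\le K_k(1+|\eta|)^k$ for $\eta\in\rz^l$. Fourier inversion gives the statement on $\Phi$.

Let $a\in\calB_\calD$. The identity $|\calD|^ka=\sum_j\binom kj\delta^j(a)|\calD|^{k-j}$ on $\dom|\calD|^k$ shows that $a$ preserves $\Hi$; so do all $\delta^j(a)$. This space contains $\Cc(\operatorname{int}\Omega,E)$ and consists of sections that are smooth in the interior. Hence $a$ is smooth in the interior. From $[\calD^2,T]=\delta^2(T)+2\delta(T)|\calD|$ on $\Hi$ we obtain
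$$\|\ad^k_{D^2}(a)u\|\le K_k\big(\|D^ku\|+\|u\|\big),\qquad u\in\Cc(\operatorname{int}\Omega,E).$$
Insert $u=e^{i\lambda\varphi}v$, with $\varphi$ real and smooth and $v\in\Cc(\operatorname{int}\Omega,E)$, and let $\lambda\to\infty$. By \eqref{eq:ad},
$$|\nabla^ka(\xi,\ldots,\xi)|\le K_k|\xi|^k$$
uniformly in the interior. In a chart that is smooth up to the boundary, the left-hand side is the absolute value of $(\xi\cdot\partial)^ka$ plus terms involving derivatives of $a$ of lower order. By polarization and induction on $k$, all partial derivatives of $a$ are bounded. Thus $a\in\Ci(\Omega)$.
\end{proof}

\end{document}
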